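\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Phase-locking in the inertial Kuramoto model]{A short proof of asymptotic phase-locking from generic initial configurations in the inertial Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho, Dong, Ha and Ryoo proved that inertial Kuramoto oscillators converge to a phase-locked state with an ordered majority cluster, provided that the normalized inertia and frequency diameters are small compared with the square of the initial order parameter. We give a short, elementary proof of their theorem, under a weaker and simpler hypothesis. The variables $\theta_i+m\dot\theta_i$ solve a first-order Kuramoto model with a small forcing. For such a model, one moving arc traps a majority of the oscillators and cannot be crossed by the others. The ordering of the cluster then follows from the equilibrium equations. The proof needs no initial layer, no Sturm--Picone comparison, no {\L}ojasiewicz inequality and no free parameters.
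\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A population of oscillators \emph{synchronizes} when its members settle on a common frequency despite having different natural ones. The standard model of this phenomenon is due to Kuramoto \cite{Ku}. Its second-order version appears in the study of power networks \cite{BH} and of fireflies \cite{Er}. For an inertia $m>0$, a coupling strength $\kappa>0$ and natural frequencies $\nu_i\in\bbr$, it reads
\begin{equation}\label{model}
\begin{cases}
\displaystyle m\ddot\theta_i+\dot\theta_i=\nu_i+\frac{\kappa}{N}\sum_{j=1}^N\sin(\theta_j-\theta_i),\quad t>0,\\
(\theta_i,\dot\theta_i)(0)=(\theta_i^0,\omega_i^0),\quad i\in[N]:=\{1,\dots,N\}.
\end{cases}
\end{equation}
The phases $\theta_i$ are real-valued. The vector field is smooth and globally Lipschitz, so there is a unique global solution. We set
\[
R^0:=\Big|\frac1N\sum_{j=1}^Ne^{\mathrm i\theta_j^0}\Big|,\quad
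\cD(\cV):=\max_{i,j}|\nu_i-\nu_j|,\quad
\cD(\Omega^0):=\max_{i,j}|\omega_i^0-\omega_j^0|,\quad
\nu_c:=\frac1N\sum_{j=1}^N\nu_j .
\]

\subsection{Main results}
Our purpose is to give a simple proof of the main theorem of \cite{CDHR}.

\begin{theorem}[Cho--Dong--Ha--Ryoo {\cite[Theorem 1.1]{CDHR}}]\label{thm:CDHR}
Let $x,y,z>0$ satisfy
\begin{equation}\label{xyz}
\inf_{\eta>0}\Big(\tilde\zeta(\eta)+\sqrt{3.068\,\tilde\xi(\eta)}\Big)<1,
\end{equation}
where
\begin{align*}
\tilde\zeta(\eta)&:=(1-e^{-\eta})\,y\Big(\tfrac12(z+\eta x)+(1-e^{-\eta})^2y\big(\tfrac34z+\eta x+2\eta\big)\Big),\\
\tilde\xi(\eta)&:=y(x+2)+\max\{1,\eta\}e^{-\max\{1,\eta\}}yz+\frac x2+\frac{e^{-\eta}}{1-e^{-\eta}}\,\frac z2 .
\end{align*}
If
\begin{equation}\label{small}
\frac{\cD(\cV)}{\kappa}\le x|R^0|^2,\qquad m\kappa\le y|R^0|^2,\qquad \frac{\cD(\Omega^0)}{\kappa}\le z|R^0|^2,
\end{equation}
then the solution of \eqref{model} has the following properties.
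\begin{enumerate}
\item \emph{(Asymptotic phase-locking)} For every $i\in[N]$, $\theta_i(t)-\nu_ct$ converges and $\dot\theta_i(t)\to\nu_c$ as $t\to\infty$.
\item \emph{(Ordered majority cluster)} There are a set $\cA\subset[N]$ with $|\cA|>N/2$ and integers $k_i$ such that the limits $\vartheta_i:=\lim_{t\to\infty}(\theta_i(t)-\nu_ct-2k_i\pi)$ satisfy
\[
\max_{i,j\in\cA}|\vartheta_i-\vartheta_j|<\frac\pi2
\]
and, with a constant $c=c(x,y,z,R^0)$,
\[
\frac{\nu_i-\nu_j}{\kappa}\le\vartheta_i-\vartheta_j\le c\,\frac{\nu_i-\nu_j}{\kappa}
\qquad\text{for all } i,j\in\cA\text{ with }\nu_i\ge\nu_j .
\]
\end{enumerate}
\end{theorem}

The shifts $2k_i\pi$ in the last display are implicit in \cite[Theorem 1.1]{CDHR} and are written out in \cite[Section 3.4]{CDHR}. We prove the theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{hyp}
\rho:=R^0-\frac{m\,\cD(\Omega^0)}{2}>0
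\qquad\text{and}\qquad
\frac{\cD(\cV)}{\kappa}+4m\kappa\le\frac23\rho^2 .
\end{equation}
Then assertions \emph{(1)} and \emph{(2)} of Theorem \ref{thm:CDHR} hold with $c=40/\rho$.
\end{theorem}

\begin{remark}
Section \ref{sec:4.3} shows that \eqref{xyz} implies $\frac12yz+\sqrt{\frac32x+6y}\le1$, and that this inequality and \eqref{small} imply \eqref{hyp}. The new condition on $(x,y,z)$ is strictly weaker: it admits $(0.66,\,0.001,\,1)$, which \eqref{xyz} does not.
\end{remark}

Earlier results on \eqref{model} treat restricted initial phases or identical natural frequencies; see for instance \cite{CHM,CHY,HJK}. We know of no proof of Theorem \ref{thm:CDHR} other than the original one. The companion paper \cite{CDHR2} obtains a variant with non-explicit thresholds from a quantitative Tikhonov theorem, and \cite{MRT} adapts the method of \cite{CDHR} to the inertial Winfree model.

We keep the general plan of \cite{CDHR}, which goes back to Ha, Kim and Ryoo \cite{HKR} and Ha and Ryoo \cite{HR} for $m=0$. The order parameter grows until a majority cluster appears, the cluster confines the other oscillators, and bounded solutions converge. The simplification comes from four changes.
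\begin{itemize}
\item \emph{We work with $\theta_i+m\dot\theta_i$.} These variables obey a forced first-order equation from time zero on. This replaces the time-delay approximation scheme and the initial layer of \cite[Sections 2.5 and 5.1]{CDHR}.
\item \emph{We complete a square in the derivative of the order parameter}, where \cite{CDHR} uses the Cauchy--Schwarz inequality. The resulting count of stray oscillators is sharp enough for one choice of arc to cover every case. The four free parameters and the case analysis of \cite[Appendix C]{CDHR} disappear.
\item \emph{We follow an arc whose center moves with the mean of the interaction field at its two endpoints.} One barrier argument then gives both the persistence of the cluster and the confinement of all other oscillators. It replaces the diameter estimates and the trichotomy of \cite[Sections 4.1 and 4.3]{CDHR}.
\item \emph{We order the cluster after passing to the limit.} The mean value theorem then replaces the second-order comparison arguments of \cite[Section 4.2 and Appendix B]{CDHR}.
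\end{itemize}

Several ingredients have precedents. The combination $\theta+m\dot\theta$ is classical in small-mass limits, and Kang and Rehmeier \cite{KR} use a multiple of it for the inertial Winfree model. Bronski and Wang \cite{BW} study partial locking through a forced Kuramoto model. Moving arcs that retain their mass appear in the kinetic theory \cite{HKMP,MP}. We avoid the {\L}ojasiewicz inequality by combining energy dissipation with the finiteness of the set of phase-locked states of positive order parameter \cite{HKR2}, as Hsiao, Lo and Zhu \cite{HLZ} do. Everything we use is proved below, apart from textbook facts on ordinary differential equations.

\subsection{Roadmap}
Section \ref{sec:2} rewrites \eqref{model} as a forced first-order model. Section \ref{sec:3} constructs the trapping arc for such models. Section \ref{sec:4} proves both theorems, and Section \ref{sec:5} closes with a question.

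\subsection{Notations and conventions}
We write $\omega_i=\dot\theta_i$, $\Theta=(\theta_i)_{i\in[N]}$ and $\Omega=(\omega_i)_{i\in[N]}$. Angle brackets always denote the average over the index $j$, so that $\av{x_j}=\frac1N\sum_{j=1}^Nx_j$. For $X\in\bbr^N$, the order parameters $R=R(X)\in[0,1]$ and $\phi=\phi(X)$ and the interaction terms $F_i(X)$ are defined by
\[
Re^{\mathrm i\phi}:=\av{e^{\mathrm ix_j}},\qquad F_i(X):=\av{\sin(x_j-x_i)},
\]
with $\phi$ arbitrary when $R=0$. Thus
\begin{equation}\label{ident}
F_i(X)=-R\sin(x_i-\phi),\qquad \av{\cos(x_j-\phi)}=R,\qquad \av{F_j(X)}=0 .
\end{equation}

\section{Preliminaries}\label{sec:2}

\subsection{Symmetries}
The functions $t\mapsto\theta_i(t/\kappa)-\nu_ct/\kappa$ solve \eqref{model} with coupling strength $1$, inertia $m\kappa$, natural frequencies $(\nu_i-\nu_c)/\kappa$ and initial frequencies $(\omega_i^0-\nu_c)/\kappa$. This substitution changes neither the hypothesis nor the conclusions of Theorem \ref{thm:main}. Until Section \ref{sec:4.3} we therefore assume
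\[
\kappa=1,\qquad \nu_c=0,
\]
and we abbreviate $D:=\cD(\cV)$ and $W:=\cD(\Omega^0)$. Then \eqref{hyp} becomes
\begin{equation}\label{hyp1}
\rho=R^0-\frac{mW}2>0,\qquad \frac D2+2m\le\frac{\rho^2}3 .
\end{equation}

\subsection{A first-order reformulation}
Let $\bar\nu:=\frac12(\max_i\nu_i+\min_i\nu_i)$ and
\[
U=(u_i)_{i\in[N]}:=\Theta+m\Omega,\qquad G(t):=m^2We^{-t/m},\qquad r:=\rho-G(0).
\]
The function $G$ accounts for the remaining influence of the initial frequencies.

\begin{lemma}\label{lem:reduction}
Assume \eqref{hyp1}. Then $G\le\frac1{20}$, $\frac{11}{12}\rho\le r\le1$ and $D\le\frac23r^2$. Moreover, there are functions $f_i=f_i(t)$ such that
\begin{equation}\label{forced}
\dot u_i=\bar\nu+f_i+F_i(U),\qquad |f_i|\le\frac{r^2}3+|\dot G|,\qquad R(U(0))\ge r+G(0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The constants.} By \eqref{hyp1},
\[
G(0)\le2m(1-\rho)\le\frac{\rho^2(1-\rho)}3\le\min\Big\{\frac4{81},\frac\rho{12}\Big\}.
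\]
This gives the bounds on $G$ and $r$, and also $r^2\ge\rho^2-4m\rho(1-\rho)\ge\rho^2-m$. Since $D\le\frac23$, we obtain
\begin{equation}\label{budget}
\frac D2+m(D+1)\le\frac D2+2m-\frac m3\le\frac{\rho^2-m}3\le\frac{r^2}3 .
\end{equation}
In particular $D\le\frac23r^2$.

\emph{The forcing.} By \eqref{ident}, every configuration satisfies $\av{\sin^2(x_j-\phi)}\le1-R^2$, and hence
\[
\av{|F_j-F_i|}^2\le\av{(F_j-F_i)^2}=\av{F_j^2}+F_i^2\le R^2(1-R^2)+R^2\le1 .
\]
We solve the equation
$\big(m\frac d{dt}+1\big)(\omega_j-\omega_i)=\nu_j-\nu_i+F_j(\Theta)-F_i(\Theta)$
by variation of constants, take absolute values and average over $j$. This yields
\[
\av{|\omega_j-\omega_i|}\le We^{-t/m}+D+1 .
\]
Now \eqref{model} says exactly that $\dot u_i=\nu_i+F_i(\Theta)$. So the equation in \eqref{forced} holds with $f_i:=\nu_i-\bar\nu+F_i(\Theta)-F_i(U)$. Since the sine is $1$-Lipschitz, \eqref{budget} gives
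\[
|f_i|\le\frac D2+m\av{|\omega_j-\omega_i|}\le\frac D2+m(D+1)+mWe^{-t/m}\le\frac{r^2}3+|\dot G| .
\]

\emph{The initial value.} Up to a common rotation, each $u_i(0)$ lies within $mW/2$ of $\theta_i^0$. Hence $R(U(0))\ge R^0-mW/2=r+G(0)$.
\end{proof}

\section{Majority clusters in the forced Kuramoto model}\label{sec:3}

The following proposition is the core of the proof. It makes no reference to inertia. Note that $0.78<\pi/4$.

\begin{proposition}\label{prop:arc}
Let $r\in(0,1]$ and $\bar\nu\in\bbr$, let $G:[0,\infty)\to[0,\frac1{20}]$ be a nonincreasing $C^1$ function, and let $U:[0,\infty)\to\bbr^N$ be a $C^1$ curve satisfying \eqref{forced}. Then there are a time $t_0\ge0$, a set $\cA\subset[N]$ with $|\cA|>N/2$, integers $k_1,\dots,k_N$ and a function $\psi:[t_0,\infty)\to\bbr$ such that $v_i:=u_i-2k_i\pi-\psi$ satisfies, for all $t\ge t_0$,
\begin{equation}\label{trap}
|v_i|<0.78\quad(i\in\cA),\qquad |v_i|<3\pi\quad(i\in[N]),\qquad \av{\cos v_j}>\frac r2 .
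\end{equation}
\end{proposition}

\begin{proof}
Subtracting $\bar\nu t$ from all $u_i$ and from $\psi$, we may assume $\bar\nu=0$. We write $R$ and $\phi$ for the order parameters of $U(t)$, and set
\[
\beta_0:=\arcsin\Big(\frac23\sqrt r\Big)\le\arcsin\frac23<0.73 .
\]

\medskip
\noindent$\bullet$ \emph{Stage A (Condensation).}
Let $s_j:=\sin(u_j-\phi)$, and let $p=p(t)$ be the fraction of indices $j$ with $|s_j|\ge\sin\beta_0$. We claim that at some time $t_0\ge0$,
\begin{equation}\label{t0}
R(t_0)-G(t_0)\ge r\qquad\text{and}\qquad p(t_0)\le\frac r9 .
\end{equation}
Consider any time at which $R-G\ge r$. Then $R\ge r>0$, so $R$ is differentiable and $\dot R=-\av{s_j\dot u_j}=\av{Rs_j^2-f_js_j}$. We have $|f_js_j|\le\frac{r^2}3|s_j|-\dot G$, and every index counted by $p$ satisfies $|s_j|-\frac r6\ge\frac12\sqrt r$. Therefore
\[
\frac d{dt}(R-G)\ge r\av{s_j^2-\frac r3|s_j|}
=r\av{\Big(|s_j|-\frac r6\Big)^2}-\frac{r^3}{36}
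\ge\frac{r^2}4\Big(p-\frac r9\Big).
\]
Suppose that \eqref{t0} never holds. As $p$ takes only finitely many values, the right-hand side is then at least a fixed positive constant whenever $R-G\ge r$. Since $R-G\ge r$ at time $0$, it follows that $R-G$ grows without bound. This contradicts $R\le1$ and proves the claim.

At time $t_0$, define
\[
\cA:=\{j:\cos(u_j-\phi)>\cos\beta_0\},\qquad\lambda:=|\cA|/N .
\]
The indices counted by $p$ are those with $|\cos(u_j-\phi)|\le\cos\beta_0$, and all other indices outside $\cA$ have $\cos(u_j-\phi)<-\cos\beta_0$. By \eqref{ident},
\begin{align*}
R(t_0)&\le\lambda+p\cos\beta_0-(1-\lambda-p)\cos\beta_0\\
&\le\big[\lambda\cos\beta_0-(1-\lambda)\big]+(1-\cos\beta_0)+2p .
\end{align*}
Since $\cos\beta_0\ge\frac23$, we have $1-\cos\beta_0=\sin^2\beta_0/(1+\cos\beta_0)\le\frac4{15}r$. Using \eqref{t0} and $1-\frac4{15}-\frac29=\frac{23}{45}>\frac12$, we find
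\begin{equation}\label{majority}
\lambda\cos\beta_0-(1-\lambda)>\frac r2+G(t_0).
\end{equation}
In particular $\lambda>\frac12$.

\medskip
\noindent$\bullet$ \emph{Stage B (Persistence and confinement).}
For $t\ge t_0$, define the half-length $\beta$ and the center $\psi$ of an arc by
\[
\beta(t):=\beta_0+G(t_0)-G(t),\qquad
\dot\psi=\cos\beta\,\av{\sin(u_j-\psi)},\quad\psi(t_0)=\phi(t_0).
\]
The equation for $\psi$ is globally Lipschitz in $\psi$, so $\psi$ exists for all $t\ge t_0$. Also, $\beta_0\le\beta\le\beta_0+G(t_0)<0.78$. Choose the integers $k_i$ so that $|v_i(t_0)|\le\pi$, and put $a:=\av{\cos v_j}$ and $b:=\av{\sin v_j}$. Then $F_i(U)=b\cos v_i-a\sin v_i$ and $\dot\psi=b\cos\beta$, so
\begin{equation}\label{vdot}
\dot v_i=f_i-a\sin v_i+b\,(\cos v_i-\cos\beta).
\end{equation}
The last term vanishes at both endpoints of the arc, which is the reason for our choice of $\psi$.

We claim that for all $t\ge t_0$,
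\begin{equation}\label{barrier}
|v_i|<\beta\quad(i\in\cA),\qquad|v_i|<\beta+2\pi\quad(i\notin\cA).
\end{equation}
This holds at $t_0$. At any time at which it holds with non-strict inequalities, \eqref{majority} gives
\begin{equation}\label{a}
a\ge\lambda\cos\beta-(1-\lambda)\ge\lambda\cos\beta_0-(1-\lambda)-G(t_0)>\frac r2 .
\end{equation}
Suppose that \eqref{barrier} fails, and consider the first time at which it does. For some index $i$ and some sign, $\pm v_i-\beta$ then reaches $0$ or $2\pi$ from below, so its derivative is nonnegative. But at that time $\cos v_i=\cos\beta$ and $\pm\sin v_i=\sin\beta\ge\frac23\sqrt r$. Since $\dot\beta=|\dot G|$, relations \eqref{forced}, \eqref{vdot} and \eqref{a} give
\[
\pm\dot v_i-\dot\beta=\pm f_i-a\sin\beta-|\dot G|<\frac{r^2}3-\frac{r^{3/2}}3\le0,
\]
a contradiction. Hence \eqref{barrier} and \eqref{a} hold for all $t\ge t_0$, and they imply \eqref{trap}.
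\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:CDHR}}\label{sec:4}

We first prove Theorem \ref{thm:main}. Assume \eqref{hyp1}. By Lemma \ref{lem:reduction}, Proposition \ref{prop:arc} applies to $U=\Theta+m\Omega$. Let $t_0$, $\cA$, $k_i$ and $\psi$ be as in that proposition.

\subsection{Proof of the first assertion (Relaxation)}
By \eqref{trap}, the differences $u_i-u_j$ are bounded. The mean $\av{u_j}$ is constant, because $\av{\dot u_j}=\av{\nu_j+F_j(\Theta)}=0$. Hence $U$ is bounded. Since $m\dot\omega_i+\omega_i$ is bounded, so is $\Omega$, and therefore so is $\Theta=U-m\Omega$.

Every solution of \eqref{model} satisfies $\frac d{dt}R(\Theta)^2=2\av{F_j(\Theta)\omega_j}$, and thus the energy identity
\[
\frac d{dt}\Big(\frac m2\av{\omega_j^2}-\av{\nu_j\theta_j}-\frac12R(\Theta)^2\Big)=-\av{\omega_j^2}.
\]
We use LaSalle's invariance principle \cite{La}: the limit set $L$ of a bounded forward orbit is nonempty, connected and invariant, and a continuous function that is nonincreasing along the orbit is constant on $L$. By the energy identity, the limit set $L$ of $(\Theta,\Omega)$ consists of equilibria $(\Theta^*,0)$. It remains to show that $L$ is a single point.

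Let $(\Theta^*,0)\in L$, and let $R,\phi$ be the order parameters of $\Theta^*$. As $\Theta^*$ is a limit point of $U(t)$, we have $\av{\theta_j^*}=\av{u_j(0)}$, and $R\ge r/2>0$ by \eqref{trap}. The equilibrium equations read $\nu_i=R\sin(\theta_i^*-\phi)$. Hence, for some signs $\sigma_j\in\{\pm1\}$,
\[
R^2=\av{R\cos(\theta_j^*-\phi)}=\Big\langle\sigma_j\sqrt{R^2-\nu_j^2}\Big\rangle .
\]
So $R^2$ is a zero of
\[
Q(s):=\prod_{\sigma\in\{\pm1\}^N}\Big(s-\Big\langle\sigma_j\sqrt{s-\nu_j^2}\Big\rangle\Big).
\]
The product is even in each square root, so $Q$ is a polynomial, and it is nonzero because $Q(s)\sim s^{2^N}$ as $s\to\infty$. Thus $R$ takes finitely many values on $L$. By the equilibrium equations and $R>0$, so do the differences $\theta_i^*-\theta_j^*$ modulo $2\pi$. Since $\av{\theta_j^*}$ is fixed, $L$ is countable. Being connected, it is a single point $(\Theta^\infty,0)$. Therefore $\Theta(t)\to\Theta^\infty$ and $\Omega(t)\to0$. \qed

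\subsection{Proof of the second assertion (Linear arrangement)}
We have $U(t)\to\Theta^\infty$ and $\vartheta_i=\theta_i^\infty-2k_i\pi$. By \eqref{trap}, $\psi$ is bounded, so it has a limit point $\psi^\infty$ as $t\to\infty$. Define
\[
H(\vartheta):=\av{\sin(\vartheta-\theta_j^\infty)}=R(\Theta^\infty)\sin\big(\vartheta-\phi(\Theta^\infty)\big).
\]
The equilibrium equations and \eqref{trap} give, for $i\in\cA$,
\[
H(\vartheta_i)=\nu_i,\qquad|\vartheta_i-\psi^\infty|\le0.78<\frac\pi4,\qquad H'(\psi^\infty)\ge\frac r2 .
\]
In particular $\max_{i,j\in\cA}|\vartheta_i-\vartheta_j|<\pi/2$.

Since $\nu_c=0$, we have $|\nu_i|\le D\le\frac23r^2$. For $i\in\cA$, the addition formula for the cosine yields
\[
H'(\vartheta_i)\cos(\vartheta_i-\psi^\infty)=H'(\psi^\infty)-\nu_i\sin(\vartheta_i-\psi^\infty)
\ge\Big(\frac12-\frac{\sqrt2}3\Big)r\ge\frac r{36}\ge\frac\rho{40},
\]
where the last step uses $r\ge\frac{11}{12}\rho$. Hence $H'(\vartheta_i)\ge\rho/40$. The set $\{H'\ge\rho/40\}$ is a union of intervals separated by gaps longer than $\pi$, so all $\vartheta_i$ with $i\in\cA$ lie in one of these intervals. There $\rho/40\le H'\le1$, and the mean value theorem gives
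\[
\nu_i-\nu_j\le\vartheta_i-\vartheta_j\le\frac{40}\rho(\nu_i-\nu_j)
\qquad\text{for }i,j\in\cA\text{ with }\nu_i\ge\nu_j .
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:CDHR}}\label{sec:4.3}
We return to general $\kappa$ and $\nu_c$. By \eqref{xyz}, there is $\eta>0$ with $\tilde\zeta(\eta)+(3\tilde\xi(\eta))^{1/2}<1$. Put $q:=\frac x2+2y$ and $w:=\frac12e^{-\eta}z$. Dropping nonnegative terms, we get
\[
\tilde\zeta(\eta)\ge\frac{yz}2-yw\ge0,\qquad\tilde\xi(\eta)\ge q+w .
\]
In particular $3(q+w)<1$ and $y<\frac16$, so that
\[
\sqrt{3(q+w)}-\sqrt{3q}=\frac{3w}{\sqrt{3(q+w)}+\sqrt{3q}}\ge\frac{3w}2\ge yw .
\]
It follows that $\frac12yz+\sqrt{3q}<1$. Next, \eqref{small} and $m\kappa>0$ force $R^0>0$. Using \eqref{small} and $R^0\le1$, we obtain
\[
\rho\ge\Big(1-\frac{yz}2\Big)R^0\ge\sqrt{3q}\,R^0>0,\qquad
\frac{\cD(\cV)}\kappa+4m\kappa\le2q|R^0|^2\le\frac23\rho^2 .
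\]
Thus \eqref{hyp} holds, and Theorem \ref{thm:main} gives both assertions with
\[
c(x,y,z,R^0)=\frac{40}{(1-yz/2)R^0}.
\]
This proves Theorem \ref{thm:CDHR}. \qed

\section{Conclusion and future directions}\label{sec:5}

We have derived Theorem \ref{thm:CDHR}, for its whole range of parameters, from one statement about first-order oscillators with time-dependent frequencies. The longer analysis in \cite{CDHR} also yields results that we have not addressed, including a four-parameter sufficient framework, a partial locking criterion for subensembles and a theorem for three oscillators.

Stage B of the proof of Proposition \ref{prop:arc} tolerates a persistent forcing of size $r^{3/2}/3$, whereas Stage A uses the bound $r^2/3$. For the inertial Winfree model, the exponent $3/2$ is known to suffice \cite{MRT}.

\begin{question}
Does Theorem \ref{thm:main} remain true, with some constant $c=c(\rho)$, if $\frac23\rho^2$ in \eqref{hyp} is replaced by a small absolute multiple of $\rho^{3/2}$?
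\end{question}

\end{document}
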